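\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\khs}{\mathit{Kh}_{symp}}

\begin{document}

\title{Seidel--Smith cohomology for tangles via matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Rezazadegan's theorem that symplectic Khovanov cohomology extends to tangles. The relations between the Lagrangian correspondences are read off from factorizations of $2\times2$ matrix polynomials.
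\end{abstract}

\maketitle

\section{Introduction}

Khovanov lifted the Jones polynomial to a bigraded homology theory \cite{Kh1}, and then extended the theory to tangles with an even number of points at each end \cite{Kh2}. Seidel and Smith \cite{SS} found a symplectic counterpart of the link invariant. They let the braid group on $2m$ strands act on a Stein manifold $\cY_m$, and took the Floer cohomology of a Lagrangian with its image. Abouzaid and Smith \cite{AS} later showed that in characteristic zero the result is Khovanov homology with its bigrading collapsed.

The symplectic extension to tangles is due to Rezazadegan \cite{R}. A crossing gives the graph of a monodromy map, and a cup or cap gives a fibred vanishing cycle. A decomposition of an oriented tangle $T$ into such pieces therefore gives a sequence $\Phi(T)$ of Lagrangian correspondences. Closing the sequence with crossingless matchings and taking Floer cohomology gives a group $\khs(T)$. We reprove the two main results of \cite{R}.

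\medskip
\noindent\textbf{Theorem \ref{main1}.} \textit{All decompositions of $T$ give the same graded generalized correspondence $\Phi(T)$, up to exact isotopy and embedded composition.}

\medskip
\noindent\textbf{Theorem \ref{main2}.} \textit{The graded abelian group $\khs(T)$ is defined for every decomposition, and its isomorphism class depends only on $T$.}

\medskip
The original proof uses the Lie-theoretic normal forms of \cite{SS}, Perutz's description of monodromy by fibred Dehn twists, Seidel's relation between graded Dehn twists, and Oh's continuation theorem. None of these is needed here. We regard a point of $\cY_m$ as a matrix polynomial $M(x)$ with prescribed determinant. A cup is then multiplication by $x-Z$, where $Z$ runs over a sphere of Hermitian matrices, and the tangle relations hold for three reasons.
\begin{itemize}
\item Each relation between a cup and a braid, including its grading shift, is a path in a configuration space.
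\item Distant cups and caps commute because a product $(x-Z_2)M(x)(x-Z_1)$ can be bracketed in two ways.
\item A cup cancels an adjacent cap because, in the coordinates \eqref{triple}, the two lie over real intervals with one point in common.
\end{itemize}
The correspondences are noncompact, which has been an obstacle to using quilts in this setting \cite{AS,AB}. Lemma \ref{correct} makes them conical, and Lemma \ref{bound} is the one estimate that Floer theory then requires. Besides the stable manifold theorem and Moser's argument, we quote Yetter's list of tangle moves and, for the second theorem, the quilted Floer theory of Wehrheim and Woodward. The last two are also used in \cite{R}. No lemma of \cite{R} is assumed.

Several ingredients have earlier sources. Polynomial equations for $\cY_m$ appear in Manolescu's work \cite{Man}. Factorization of matrix polynomials is classical \cite{GLR}, and is a case of the multiplication of affine Grassmannian slices \cite{BFN}. Kamnitzer \cite{Ka} derived the normal form at a double eigenvalue from factorization in the Beilinson--Drinfeld Grassmannian. The use of homogeneity at infinity, of deformations to split K\"ahler forms, and of circle-invariant spheres over intervals comes from \cite{SS} and \cite{KS}. Moving the vanishing path is already used in \cite{R} for the ungraded cup--braid relations. The gluing in Lemma \ref{split} is a standard device of complex analysis (compare \cite{DP}), and the differential inequality in Lemma \ref{bound} is of the kind used in \cite{FH}.

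\section{The Seidel--Smith fibration}

\subsection{The slice}

Let $\cP_m$ be the affine space of polynomials
\[
M(x)=x^m+M_1x^{m-1}+\dots+M_m,\qquad M_k\in\mathfrak{gl}_2(\C).
\]
Put $\chi(M)=\det M(x)$ and $Y(p)=\chi^{-1}(p)$. The slice of \cite{SS} consists of the block companion matrices of those $M$ with $\tr M_1=0$, and the characteristic polynomial of such a matrix is $\chi(M)$. So $Y(p)$ is the Seidel--Smith fibre when the roots of $p$ have sum zero. We drop this condition, which does not change the homotopy type of the configuration space.

\begin{lemma}\label{submersion}
$M(\mu)=0$ if and only if every polynomial in the image of $d\chi_M$ vanishes at $\mu$. If $M$ vanishes nowhere, then $\chi$ is a submersion at $M$.
\end{lemma}

\begin{proof}
We have $d\chi_M(D)=\tr(\adj(M)D)$, which gives the first claim. If the entries of $M$ have no common zero, any polynomial $g$ of degree less than $2m$ equals $\tr(\adj(M)K)$ for a polynomial matrix $K$. Write $K=MQ+D$ with $\deg D<m$. Then $g-d\chi_M(D)=\det M\cdot\tr Q$, and this is zero by degree.
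\end{proof}

In particular, a vector field $X$ with $d\chi(X)=0$ is tangent to each locus $\{M(\mu)=0\}$.

\subsection{Factorization}\label{charts}

A \emph{normal chart} for a complex submanifold $N\subset\cP_m$ identifies a neighbourhood of $N$ holomorphically with a neighbourhood of the zero section in a Hermitian holomorphic vector bundle over $N$. We write $r(M)\in N$ for the base point and $\xi(M)$ for the vector. We require every vector field $X$ on $N$ with $d\chi(X)=0$ to have a lift $\tilde X$ along which $\chi$ and $|\xi|$ are constant. Charts are only needed near a compact part of one fibre $Y(p)$. So it is enough to give a map that is the identity on $N$ and has invertible derivative there.

\begin{lemma}\label{jacobian}
The Jacobian determinant of $(M',Z)\mapsto M'(x)(x-Z)$ is, up to sign, the resultant of $\det M'$ and $\det(x-Z)$.
\end{lemma}

\begin{proof}
Describe a tangent vector to $\cP_m$ by its quotient and remainder under right division by $x-Z$. This change of coordinates is unimodular, and it makes the derivative block triangular. One diagonal block is the identity. The other sends $\dot Z$ to minus the remainder of $M'\dot Z$. If $Zv=\mu_iv$, that remainder sends $v$ to $M'(\mu_i)\dot Zv$. So the determinant is $\pm\det M'(\mu_1)\det M'(\mu_2)$ when $Z$ is diagonalizable, and by continuity always.
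\end{proof}

Suppose that $\mu$ is a double root of $p$, and let $N=\{M(\mu)=0\}$. By the lemma,
\[
M=M'(x-Z),\qquad r(M)=(x-\mu)M',\qquad \xi=Z-\mu
\]
is a normal chart, with $|\xi|^2=\tr\xi\xi^*$. We call it the \emph{right chart}. Transposing gives the \emph{left chart} $M=(x-Z)M'$. Given two double roots, use the right chart $(r_1,\xi_1)$ at $\mu_1$ and the left chart $(r_2,\xi_2)$ at $\mu_2$. On their overlap $M=(x-Z_2)M''(x-Z_1)$, so associativity gives
\begin{equation}\label{assoc}
r_1r_2=r_2r_1,\qquad \xi_1\circ r_2=\xi_1,\qquad \xi_2\circ r_1=\xi_2 .
\end{equation}

Now suppose $p=x^3\bar p$ with $\bar p(0)\ne0$, and let $N=\{xy: y\in\cP_{m-1},\ \det y(0)=0\}$. Near $Y(p)$ the zero of $\det y$ at $0$ is simple. The residue $\Pi$ of $y^{-1}\partial_xy$ at $0$ therefore has image $\ell=\ker y(0)$ and trace one. So it is a projection, and $\C^2=\ell\oplus\ker\Pi$ depends holomorphically on $y$. In block form for this splitting, set
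\begin{equation}\label{triple}
M=y(x)\begin{pmatrix}x^{-1}&0\\0&1\end{pmatrix}
\begin{pmatrix}x^2+a_1x+a_2&b\\c&x-a\end{pmatrix}.
\end{equation}
The product of the first two factors is a polynomial, invertible at $0$. The product of the last two is $x+O(1)$. Hence $M\in\cP_m$, and
\[
\det M=x^{-1}\det y\cdot q,\qquad q(x)=(x^2+a_1x+a_2)(x-a)-bc .
\]
The entries $b$ and $c$ lie in mutually dual line bundles, which we give dual Hermitian metrics.

\begin{lemma}
Formula \eqref{triple} is a normal chart, with $r(M)=xy$ and $\xi=(a,b,c,a_1,a_2)$.
\end{lemma}

\begin{proof}
The dimensions agree. Suppose the derivative at $\xi=0$ kills $(\dot y,\dot\xi)$. Evaluation at $x=0$ gives $\dot a=\dot b=\dot c=\dot a_2=0$, and what remains is $x\dot y+\dot a_1y\Pi=0$. The variation of $\det y$ is then $-\dot a_1x^{-1}\det y$. This must vanish at $0$, so $\dot a_1=0$ and $\dot y=0$. Vector fields are lifted by the Chern connection, which preserves $|\xi|$ and $q$.
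\end{proof}

\subsection{Symplectic structure}

A strictly plurisubharmonic function $\varphi$ defines $\lambda=-d\varphi\circ J$ and $\omega=d\lambda$. Seidel and Smith use
\[
\Psi_m(M)=\sum_k\ \sum_{z\text{ an entry of }M_k}f_k(z),
\]
where $f_k$ is strictly subharmonic, $f_k(z)=|z|^{2\alpha/k}$ for large $|z|$, and $\alpha>m$. Call a function on $\cP_m$ \emph{standard} if, up to a constant, it is a convex combination of functions $\Psi_n(qM)$. Here $q$ is a monic scalar polynomial of degree $n-m$, and any choices of $\alpha$ and $f_k$ are allowed. The standard functions form a convex set. If $\psi$ is standard, so is $M'\mapsto\psi(qM')$.

\begin{lemma}\label{noncritical}
Let $\psi$ be standard. If $M$ vanishes nowhere and $\psi(M)$ is large, then $M$ is not a critical point of $\psi$ on its fibre. The bound is uniform when $\psi$ and $\det M$ vary in compact families.
\end{lemma}

\begin{proof}
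Assume first that the roots $\mu_j$ of $\det M$ are simple, and let $P_j$ be the orthogonal projection onto $\ker M(\mu_j)$. Consider the polynomial
\[
v=mM-x\partial_xM+\sum_j\frac{\mu_jMP_j}{x-\mu_j}.
\]
It is tangent to the fibre, because $d\chi(v)/\det M=2m-\sum_j(x-\mu_j)/(x-\mu_j)=0$. Put $s=1+\max_k|M_k|^{1/k}$. The coefficient of $x^{n-k}$ in $qv$ is $k(qM)_k+O(s^{k-1})$. For large $s$ the function $\Psi_n(qM)$ is comparable to $s^{2\alpha}$, and its derivative in the $k$th coefficient is $O(s^{2\alpha-k})$. By homogeneity,
\[
d\Psi_n(qv)=2\alpha\Psi_n+O(s^{2\alpha-1}),
\]
which is positive for large $s$. These bounds do not involve the distances between the roots, so the case of multiple roots follows by taking a limit.
\end{proof}

Fix $R$ such that $R-1$ exceeds this bound for the standard functions in use. Let $p$ have simple roots, apart from at most two double roots or one triple root at $0$. Fix a standard $\psi$, and put $K=Y(p)\cap\{\psi\le R+1\}$.

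\begin{definition}
A function $\varphi$ defined near $K$ is \emph{admissible} if it is strictly plurisubharmonic, $|\varphi-\psi|<1/2$, and there is a vector field $X$ near $K\cap\{\psi\ge R-1\}$ with $d\chi(X)=0$ and $d\varphi(X)>0$.
\end{definition}

In that case $\{\varphi\le R\}$ is a Liouville domain in every smooth fibre close to $Y(p)$, and in every singular stratum. The function $\psi$ is itself admissible. Indeed, write a point as $qM'$ with $M'$ nowhere vanishing. Lemmas \ref{submersion} and \ref{noncritical} give a suitable field near $M'$. Lift it through the charts, and combine the local fields by a partition of unity.

\begin{lemma}\label{split}
Let $\varphi$ be admissible, and let $(r,\xi)$ be one of the charts of Section \ref{charts}. For small $\delta>0$ there is a function $\varphi^\sharp$, equal to $\varphi\circ r+|\xi|^2-\delta$ near $N$, such that the segment from $\varphi$ to $\varphi^\sharp$ consists of admissible functions.
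\end{lemma}

\begin{proof}
Put $h=\varphi\circ r+|\xi|^2$, and let $\tilde X$ be the lift of $X|_N$. Choose $t>0$ so small that on $\{|\xi|\le t\}$ the function $h$ is strictly plurisubharmonic, $|h-\varphi|<\delta/4$, and both $\varphi$ and $h$ increase along $\tilde X$. Let $\kappa(|\xi|)$ be a cutoff equal to $1$ for $|\xi|\le t/2$ and to $0$ near $|\xi|=t$. The Levi form of $\log|\xi|$ is bounded below. So for small $\epsilon>0$ the function $\varphi+\epsilon\kappa\log|\xi|$ is strictly plurisubharmonic, and it is within $\delta/4$ of $\varphi$ for $|\xi|\ge t/2$. Take the regularized maximum
\begin{equation}\label{max}
\varphi^\sharp=\max\big(\varphi+\epsilon\kappa\log|\xi|,\ \varphi\circ r+|\xi|^2-\delta\big).
\end{equation}
The second entry is the larger one near $N$. The first is the larger one for $|\xi|\ge t/2$, so $\varphi^\sharp$ extends by $\varphi$. Also $|\varphi^\sharp-\varphi|<2\delta$. Since $|\xi|$ is constant along $\tilde X$, both entries increase along it. A field equal to $\tilde X$ on the support of $\kappa$, and interpolating to $X$ outside, therefore serves for the whole segment.
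\end{proof}

\subsection{Relative vanishing cycles}

A \emph{pinch} is a triple $(p',\mu,\theta)$, where $p'$ has simple roots, $p'(\mu)\neq0$ and $\theta\in\R$. It defines the family
\[
p_z=p'(x)\big((x-\mu)^2-e^{2i\theta}z\big).
\]
Put $Y'=Y(p')$. In the right chart, the total space $\cE=\bigcup_zY(p_z)$ is $Y'\times\mathfrak{sl}_2$, and $z=\frac12e^{-2i\theta}\tr\xi^2$. Let $\varphi$ be admissible for $p_0$, and let $\lambda'$ be the restriction of $\lambda$ to $Y'$.

By the stable manifold theorem, the points of $\cE$ that converge to $Y'$ under the gradient flow of $-\operatorname{Re}z$ form a smooth manifold $\cT$, with a smooth limit map $\pi:\cT\to Y'$. Up to sign this is the Hamiltonian flow of $\operatorname{Im}z$. Hence $z\ge0$ on $\cT$ and $\omega|_\cT=\pi^*d\lambda'$. We work over $\{\varphi<R+1/4\}\subset Y'$. For small $z>0$, the set $V=\cT\cap Y(p_z)$ is then an $S^2$-bundle. It is the relative vanishing cycle of \cite{SS}, and $\{(\pi(v),v)\}$ is the correspondence used in \cite{R}.

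For example, suppose that $\mu$ is real, $\theta=0$, and $\varphi=\varphi\circ r+|\xi|^2$. Then only $\xi$ moves under the flow, and
\begin{equation}\label{hermitian}
V=\{M'(x-Z):\ Z=Z^*,\ \det(x-Z)=(x-\mu)^2-z\},\qquad \lambda|_V=\pi^*\lambda'.
\end{equation}
The left chart gives the transposed formula. In general the last identity has to be arranged. Let $W=Y(p_z)\cap\{\varphi\le R\}$. A \emph{correction} is a function $G$ on $W$ such that $(\lambda-dG)|_V=\pi^*\lambda'$ and the Liouville field of $\lambda-dG$ points outward along $\partial W$.

\begin{lemma}\label{correct}
A correction exists for small $z>0$, uniformly in compact families of pinches and admissible functions.
\end{lemma}

\begin{proof}
In the chart, split $T\cE$ orthogonally as $TY'\oplus\nu$, and write $\lambda=\lambda^\parallel+\lambda^\perp$ accordingly. The closed form $\lambda|_\cT-\pi^*\lambda'$ vanishes on $Y'$, so it is $dF$ with $F|_{Y'}=0$. Along $Y'$ the kernel of $d\pi$ lies in $\nu$, because eigenspaces of the Hessian are orthogonal. We can therefore extend $F$ to $\cE$ with $dF=\lambda^\perp$ along $Y'$.

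Given $\delta>0$, choose a cutoff $0\le\kappa(t)\le1$ that equals $1$ near $0$, vanishes for $t\ge\delta$, and satisfies $|\kappa'(t)|\le\delta/t$. Put $G=\kappa(|\xi|)F$. Since $F=O(|\xi|)$, we have $dG=\kappa\lambda^\perp+O(\delta)$. For small $z$ the cycle $V$ lies where $\kappa=1$, so the first condition holds.

The derivative of $\varphi$ along the Liouville field of $\lambda-dG$ is the inner product $\langle\lambda,\lambda-dG\rangle$, taken in the fibre. It is positive on $\partial W$ outside the support of $G$. On the support, the tangent space of the fibre is $TY'\oplus H$ with $H\subset\nu$, and the inner product is
\[
|\lambda^\parallel|^2+(1-\kappa)\,\big|\lambda^\perp|_H\big|^2+O(\delta).
\]
This is positive for small $\delta$, because $\lambda'$ has no zeros on $Y'\cap\{\varphi=R\}$.
\end{proof}

\subsection{Grading}

Dividing the standard volume form of $\cP_m$ by that of the space of monic polynomials gives a holomorphic volume form $\eta$ on each smooth fibre. Multiplication of monic scalar polynomials has the resultant as its Jacobian, up to sign. This cancels the Jacobian of Lemma \ref{jacobian}. So in the right and left charts
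\begin{equation}\label{volume}
\eta=\pm\,\eta'\wedge\eta_1,
\end{equation}
where $\eta_1$ is the form for $m=1$.

We measure the phase of $\{(\pi(v),v)\}$ by $(\bar\eta'\wedge\eta)^2$, normalized so that a diagonal has phase $1$. If $\pi$ is the restriction of a holomorphic map $r$, this is the phase of $(\eta/r^*\eta')^2$ on the spheres. By \eqref{volume} and $SU(2)$-symmetry, the cycle \eqref{hermitian} has a constant phase $e^{2\pi ig_0}$.

\begin{lemma}\label{phase}
For any pinch and admissible function, the phase of $V$ tends to $e^{2\pi ig_0+2i\theta}$ as $z\to0$.
\end{lemma}

\begin{proof}
Modulo $TY'$, the tangent space of $\cT$ at a point of $Y'$ is a real form of $\mathfrak{sl}_2$ on which $z$ is positive definite. After rescaling, the spheres converge to a level set of $z$ in this real form. A complex orthogonal map carries the real form to $e^{i\theta}$ times the traceless Hermitian matrices. Orthogonal maps preserve $\eta_1^2$, and multiplication by $e^{i\theta}$ multiplies $\eta_1$ by $e^{i\theta}$. Now apply \eqref{volume}.
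\end{proof}

We grade $V$, in the sense of \cite{Se}, by the lift of its phase that is close to $g_0+\theta/\pi$. This grading is continuous in the pinch and in $\varphi$.

\section{Conical correspondences}

\subsection{The symplectic category}\label{category}

A Lagrangian correspondence between Liouville manifolds is \emph{conical} if both of its projections are proper and the difference of the two Liouville forms restricts to the differential of a compactly supported function. It is then invariant under the Liouville flow at infinity, and hence allowable in the sense of \cite{R}. An \emph{isotopy} is a smooth family of conical correspondences for which these supports stay in a compact set. Morphisms are sequences of graded conical correspondences, modulo isotopy and embedded composition. We write $\simeq$ for this equivalence. It implies equivalence in the category of \cite{R}.

The shift $L\{k\}$ raises Floer degrees by $k$. The transpose $L^t$ is graded as the adjoint of $L$: for Lagrangian planes $\Lambda,\Lambda'$, the degree of $(\Lambda,L^t,\Lambda')$ is that of $(\Lambda,L(\Lambda'))$. Thus $(L\{k\})^t=L^t\{-k\}$, and the transpose of a graph is the graph of the inverse. Embedded compositions are graded so as to preserve degrees \cite{WW1}.

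By Moser's argument \cite[Proposition 11.8]{CE}, a path of Liouville domains induces a path of symplectomorphisms of their completions, with conical graphs. The same holds with parameters, so homotopic paths give isotopic maps. The choices of a real configuration, a standard function and a large $R$ form a contractible space. The resulting completions are therefore all identified with one manifold $\cY_m$. This is the Seidel--Smith manifold, whose Liouville flow is complete because $|\nabla\Psi_m|^2=O(\Psi_m)$ at infinity. A braid $\beta$ gives a symplectomorphism $h_\beta$ of $\cY_m$, graded by continuity. On any compact set, $h_\beta$ is exact isotopic to the rescaled parallel transport of \cite{SS}, since both come from paths of exact embeddings that start at the inclusion.

Let $G$ be a correction for $V$. The identity $(\lambda-dG)|_V=\pi^*\lambda'$ says that the Liouville field of $\lambda-dG$ is tangent to $V$ and lifts that of $\lambda'$. Flowing $V\cap W$ forward gives a closed submanifold of the completion, to which $\pi$ extends equivariantly. The extension is proper, because $V\cap\partial W$ lies over the region where $\varphi|_{Y'}$ has no critical points. Its graph is a conical correspondence, which we call a \emph{cup}. The path of Liouville forms $\lambda-s\,dG$, followed by a path of admissible functions from $\varphi$ to $\psi$, transports it to the standard manifolds. This is the conical end that we attach to the cycle of \cite{R}.

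\begin{lemma}\label{family}
A smooth family of such sphere bundles, each admitting a correction, gives an isotopy of cups. The isotopy class of a cup does not depend on the correction.
\end{lemma}

\begin{proof}
The corrections of one bundle form a convex set. Pointing outward is an open condition, so a correction extends to nearby members of the family. A partition of unity in the parameter gives a smooth family of corrections.
\end{proof}

The manifold $\cY_m$ has $c_1=0$. It has the homotopy type of a Springer fibre, so its cohomology lies in even degrees \cite{Sl,Sp}. By \eqref{hermitian}, a cup is diffeomorphic to $\cY_{m-1}\times S^2$. Hence cups, graphs and the sphere bundles obtained by composing them have unique spin structures.

\subsection{Floer cohomology}

We use the following theorem.

\begin{theorem}[Wehrheim--Woodward \cite{WW1,WW2}; signs in \cite{WW3}]\label{WW}
Consider a sequence of compact, exact, graded, spin correspondences that runs from a point to a point through Liouville manifolds with $c_1=0$. Counting quilted strips defines a graded abelian group $HF$, independent of the widths, the Hamiltonian perturbations and the almost complex structures. Suppose that two consecutive correspondences have embedded composition. When the strip between them is narrow enough, the rigid solutions correspond bijectively to those of the composed sequence, and the two groups are isomorphic.
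\end{theorem}

The proofs use compactness of the correspondences to confine the solutions to a compact set. All of their other estimates take place near that set. We supply this confinement for a sequence of conical correspondences from a point to a point. The first and last terms of such a sequence are compact, so by properness its generalized intersection points form a compact set.

A \emph{radius} on a Liouville manifold is a positive function $\rho$ that is homogeneous of degree one at infinity. A correspondence is \emph{level} for radii on its two sides if they agree on it at infinity. Radii of this kind exist for graphs and cups: pull one back from the base, and extend it.

View a quilted strip as a planar region $\{0\le t\le w(s)\}$, cut into patches by seams that are graphs over the $s$-axis. On each patch choose $\rho$, $J$ and $H$ depending on $(s,t)$, and independent of $s$ for large $|s|$. At infinity in the target we require that $J$ be Liouville invariant with $d\rho\circ J=-\lambda$, and that $H$ be homogeneous of degree one. Along each seam we require that the correspondence be level and that, at infinity, $H$ and the derivative of $\rho$ normal to the seam vanish. The equation and the energy are
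\[
\partial_su+J(\partial_tu-X_H)=0,\qquad E(u)=\int|\partial_su|^2 .
\]

\begin{lemma}\label{bound}
Every solution satisfies $\rho(u)\le C(1+E(u))$. If $\rho$ and $J$ are independent of $(s,t)$ and $H=0$ on some patch, then $C$ stays bounded as the width of that patch tends to zero.
\end{lemma}

\begin{proof}
Put $f=\rho_{s,t}(u)$ and $g=\max(f,f_0)$. Take the constant $f_0$ so large that all the conditions at infinity hold where $f\ge f_0$, and that $f<f_0$ on the two outer boundaries. Then $g$ is continuous, and it extends by $f_0$ to the whole plane. Where $f>f_0$, the equation gives
\[
\partial_sf=\lambda(\partial_tu)+A(u),\qquad \partial_tf=-\lambda(\partial_su)+B(u).
\]
Here $A=\partial_s\rho-\lambda(X_H)$ and $B=\partial_t\rho+d\rho(X_H)$ are homogeneous of degree one. The Liouville forms agree on each correspondence, so these formulas show that $f$ is $C^1$ across the seams. Homogeneous functions of degree one have gradient $O(\sqrt\rho)$. Therefore
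\[
\Delta f=\omega(\partial_su,\partial_tu)+\partial_s(A(u))+\partial_t(B(u))
\ge|\partial_su|^2-C\sqrt f\,|\partial_su|-Cf\ge-k^2f
\]
for a constant $k$. It follows that $g(s,t)\cosh(k\tau)$ is subharmonic on $\R^3$. Hence $g$ is at most a constant times its integral over a unit disc about the given point.

Along a vertical segment we have $|\partial_t\sqrt g|\le C(|\partial_su|+\sqrt g)$, and $g=f_0$ at $t=0$. Gronwall's inequality gives $g(s,t)\le C(1+\int|\partial_su|^2dt)$. Integrating this over the disc proves the bound. The constants depend only on the data and on an upper bound for the total width.
\end{proof}

\begin{proposition}\label{floer}
The group $HF$ is defined for any sequence of graphs, cups, their transposes and their embedded compositions that runs from a point to a point. It is unchanged by isotopies of graphs and cups. It is also unchanged by an embedded composition of two consecutive terms, provided that both are level for one choice of radii on the three manifolds.
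\end{proposition}

\begin{proof}
By exactness there are no bubbles, and the energy is bounded by a difference of actions. So Lemma \ref{bound} confines the solutions that define the differential. It does the same for continuation maps that change $J$, $\rho$, the widths or a compactly supported $H$. Under the last hypothesis of the proposition, take the data on the middle patch to be constant. The bound is then uniform as that patch shrinks, and Theorem \ref{WW} applies.

A graph or cup embeds in one of its two factors. An isotopy of it is therefore generated by a Hamiltonian on that factor which is homogeneous at infinity, and so amounts to changing $H$ on an adjacent patch. Divide the isotopy into short steps. For each step the energy is at most $C+\epsilon\sup\rho(u)$, where $\epsilon$ is small with the step. With Lemma \ref{bound} this bounds $E(u)$, and hence $u$. The same argument covers the homotopies showing that the continuation maps of a step and its reverse are inverse.
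\end{proof}

\begin{remark}
In \cite{R} the quilt is folded into one strip in a product manifold, and the two product Lagrangians are modified beyond a large level. This gives the same group. Before the modification, the folded problem has bounded geometry for every family of split structures that are Liouville invariant at infinity. The monotonicity lemma \cite{Si}, applied to the graph of a strip, bounds its variation on each unit rectangle in terms of its energy. Compactness of the end terms and properness then confine the strip. This bound is unaffected by changes made outside a large enough compact set.
\end{remark}

\section{The field theory}

\subsection{Tangles}

Let $\cup_i$ create two strands in positions $i$ and $i+1$, and let $\cap_i$ remove them. Products are read from right to left. Let $\sigma_i$ be the crossing for which the curl $\sigma_i\cup_i$ has writhe $+1$.

\begin{theorem}[Yetter \cite{Ye}]\label{moves}
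Any two decompositions of a tangle into crossings, cups and caps are related by the following moves and their upside-down versions.
\begin{enumerate}
\item[(T1)] The relations of the braid group.
\item[(T2)] Exchanging the heights of a crossing and a cup on disjoint strands, and $\sigma_i^{\pm1}\sigma_{i+1}^{\pm1}\cup_i=\cup_{i+1}$.
\item[(T3)] $\sigma_i\cup_i=\cup_i$.
\item[(T4)] Exchanging the heights of two cups, or of a cup and a cap, on disjoint strands.
\item[(T5)] $\cap_{i+1}\cup_i=\mathrm{id}=\cap_i\cup_{i+1}$.
\end{enumerate}
\end{theorem}

An orientation is carried along by these moves. Only (T3) changes the writhe, and only (T5) changes the number of cups.

\subsection{The functor}

To $\cup_i$ assign the cup of a pinch with $\theta=0$, with $\mu$ and the roots of $p'$ real, and with $i-1$ of these roots to the left of $\mu$. Such pinches form a contractible set. To $\cap_i$ assign the transpose, and to $\sigma_i$ the graph of $h_\beta$ for a half twist $\beta$. The two directions of twisting give mirror-image conventions, and we use the one for which \eqref{curl} below holds. We denote each correspondence by the symbol of its tangle.

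If a decomposition of $T$ has $n$ cups and writhe $w$, then $\Phi(T)$ is the sequence of its correspondences, shifted by $\{-n-w\}$. Counting caps instead would change this by a constant determined by the endpoints.

\begin{lemma}\label{paths}
The relations \textup{(T1)} and \textup{(T2)} hold for the graded correspondences, and
\begin{equation}\label{curl}
\sigma_i\cup_i\simeq\cup_i\{1\}.
\end{equation}
\end{lemma}

\begin{proof}
Homotopic paths of configurations give isotopic maps, which is (T1). Now take a path of pinches. For small $z$, the roots of $p_z$ trace a braid $\beta$ and the roots of $p'$ trace a braid $\beta'$. By Lemmas \ref{correct}, \ref{phase} and \ref{family}, the cups $L_0,L_1$ at the two ends satisfy
\[
h_\beta\circ L_0\simeq L_1\circ h_{\beta'}
\]
as graded correspondences. Keeping $\theta=0$, exchange two roots of $p'$, or move $\mu$ past a neighbouring root on either side. This gives (T2). Moving $\theta$ from $0$ to $\pm\pi$ performs a half twist and returns the same cup, with its grading changed by $\pm1$. This gives \eqref{curl}.
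\end{proof}

\begin{lemma}\label{distant}
The relations \textup{(T4)} hold for the graded correspondences.
\end{lemma}

\begin{proof}
Let $p=p''(x-\mu_1)^2(x-\mu_2)^2$ have real roots in the required order. Apply Lemma \ref{split} to $\psi$ in the left chart at $\mu_2$, and then to the result in the right chart at $\mu_1$. By \eqref{assoc}, near $\{M(\mu_2)=0\}$ each entry of the second maximum \eqref{max} is $|\xi_2|^2$ plus its own pullback by $r_2$. The resulting function $\varphi$ therefore equals $\varphi\circ r_j+|\xi_j|^2$ near $\{M(\mu_j)=0\}$, for both $j$. The path from $\psi$ to $\varphi$ deforms all the fibres and strata at once, so by Lemma \ref{family} we may compute all the cups with $\varphi$.

Put $q_j=(x-\mu_j)^2-z$ for small $z>0$, and let $S_j$ be the sphere of Hermitian matrices with characteristic polynomial $q_j$. By \eqref{hermitian}, the four cups are the following sets, with zero corrections and with the evident projections:
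\begin{align*}
V_1&=Y(p''q_2)\cdot(x-S_1), & V_1'&=Y(p'')\cdot(x-S_1),\\
V_2&=(x-S_2)\cdot Y(p''q_1), & V_2'&=(x-S_2)\cdot Y(p'').
\end{align*}
The bundles $V_1$ and $V_2$ in $Y(p''q_1q_2)$ meet transversely, and
\[
\pi_1^{-1}(V_2')=V_1\cap V_2=\pi_2^{-1}(V_1')=(x-S_2)\cdot Y(p'')\cdot(x-S_1).
\]
So the composition of two cups, in either order, is this set projected to its middle factor. The composition of a cup and a cap, in either order, is
\[
\big\{\big((x-Z_2)M'',\ M''(x-Z_1)\big):\ M''\in Y(p''),\ Z_j\in S_j\big\}
\]
or its transpose. All these compositions are embedded. The statements are invariant under the Liouville flows, so they pass from the domains to the completions. Finally, by \eqref{volume} each cup is the product of a diagonal and a sphere with constant grading $g_0$. Both sides of each relation are thus the product of the diagonal of $Y(p'')$ with the same two graded spheres.
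\end{proof}

\begin{lemma}\label{zigzag}
We have $\cap_{i+1}\cup_i\simeq\mathrm{id}\{1\}\simeq\cap_i\cup_{i+1}$.
\end{lemma}

\begin{proof}
Let $\bar p$ have simple nonzero real roots, $i-1$ of them negative. Apply Lemma \ref{split} to $\psi$ in the chart \eqref{triple} at $p=x^3\bar p$, and put $Y'=Y(x\bar p)$. Let $q$ be a cubic close to $x^3$ with distinct real roots. In the chart, $Y(q\bar p)$ is the bundle over $Y'$ whose fibre is the surface $bc=-q(a)$. The coordinates $a_1,a_2$ are determined by $x^2+a_1x+a_2=(q(x)-q(a))/(x-a)$. For an interval $I$ between consecutive roots of $q$, consider the $S^2$-bundle
\[
V_I=\{a\in I,\ |b|=|c|\},\qquad \pi(M)=y .
\]
On $V_I$ the coordinates $a,a_1,a_2$ are real, so they contribute nothing to $\lambda$. The entries $b$ and $c$ contribute $2|b|^2d\arg(bc)$, which is zero because $bc$ is real. Hence $\lambda|_{V_I}=\pi^*\lambda'$, and zero is a correction. The same identity holds on the union of the $V_I$ as $q$ varies.

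Take $q=x(x^2-\epsilon^2)$, with $I_-=[-\epsilon,0]$ and $I_+=[0,\epsilon]$. We claim that $V_{I_-}$ represents $\cup_i$. By Lemma \ref{family} we may deform $q$, through cubics with distinct real roots, to $x((x+\epsilon)^2-z)$ for small $z>0$. This is the family of the pinch $(x\bar p,-\epsilon,0)$. The union of the $V_I$ over $z>0$ has codimension three in $\cE$, and $\omega$ restricts on it to $\pi^*d\lambda'$. So it is coisotropic, with the fibres of $\pi$ as null leaves. Since $\operatorname{Im}z$ vanishes on it, the Hamiltonian flow of $\operatorname{Im}z$ preserves these fibres. As $z\to0$, the sphere over $y$ shrinks to the singular point $(x+\epsilon)y$. Thus $V_I$ is the vanishing cycle, with its limit map, which proves the claim. Likewise $V_{I_+}$ represents $\cup_{i+1}$. In both cases the function induced on $Y'$ is $\psi(xy)$ plus a constant, and it is standard throughout the deformation from $\psi$. So the two bases are identified with $\cY_{m-1}$ in the same way.

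The intervals $I_\pm$ meet only at $a=0$. Over each $y$, the two spheres therefore meet only at $a=b=c=0$. There $(b,c)$ are coordinates on the surface, and in dual unitary frames the tangent planes are
\[
\Lambda=\{c=\bar b\}\quad\text{and}\quad i\Lambda=\{c=-\bar b\}.
\]
These are transverse. Hence both compositions are embedded and equal to the diagonal of $Y'$, on the domains and therefore on the completions.

It remains to find the shift. In the chart we have $\eta/r^*\eta'=u\,da\wedge db/b$, where $u$ is holomorphic and nowhere zero, including at $\xi=0$. The form $da\wedge db/b$ is purely imaginary on every one of the spheres. So over a fixed $y$, the phases of both bundles stay close to one constant during the deformations of $q$. Near the two pinches both gradings are close to $g_0$. The planes $\Lambda$ and $i\Lambda$ in $\C^2$ have the same phase, so they have the same grading. Their index, in either order, is then half the dimension, which is $1$.
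\end{proof}

\begin{theorem}\label{main1}
Up to $\simeq$, the sequence $\Phi(T)$ does not depend on the decomposition of the oriented tangle $T$. Thus $\Phi$ is a functor from tangles to the graded symplectic category.
\end{theorem}

\begin{proof}
Lemmas \ref{paths}--\ref{zigzag} and their transposes cover the moves of Theorem \ref{moves}. The shift in \eqref{curl} is cancelled by the change in $w$. The same holds upside down, since $\cap_i\sigma_i=(\sigma_i^{-1}\cup_i)^t\simeq\cap_i\{1\}$. The shift in Lemma \ref{zigzag} is cancelled by the change in $n$. Both $n$ and $w$ are additive under concatenation.
\end{proof}

\subsection{The invariant}

Let $L_C$ be the compact Lagrangian of a crossingless matching $C$, obtained by composing cups. Following \cite{R}, set
\[
\khs(T)=\bigoplus_{C,C'}HF(L_C,\Phi(T),L_{C'}^t),
\]
where $C$ and $C'$ run over the crossingless matchings of the two ends of $T$.

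\begin{theorem}\label{main2}
The graded abelian group $\khs(T)$ is defined for every decomposition of $T$, and its isomorphism class is independent of the decomposition.
\end{theorem}

\begin{proof}
Every step in the proof of Theorem \ref{main1} is an isotopy of a graph or cup, or an embedded composition. By Proposition \ref{floer}, we only have to find radii for the compositions. If one factor is a graph, transport a radius by it. For two cups, two caps, or a cap followed by a cup, choose a radius on the smallest manifold, and then pull it back and extend it along each factor.

This leaves a cup followed by a cap, where the two bundles meet transversely in the middle manifold. Choose radii on the outer manifolds whose pullbacks agree on the intersection. In Lemma \ref{zigzag}, use the same radius twice. In Lemma \ref{distant}, obtain both from one radius on $Y(p'')$. Functions on transverse submanifolds that agree on the intersection have a common extension, and this gives the middle radius.
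\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and N. Bottman, \emph{Functoriality in categorical symplectic geometry}, arXiv:2210.11159.

\bibitem{AS} M. Abouzaid and I. Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. 32 (2019), 1--79.

\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019), 75--166.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem{FH} A. Floer and H. Hofer, \emph{Symplectic homology I: open sets in $\C^n$}, Math. Z. 215 (1994), 37--88.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Matrix polynomials}, Academic Press, 1982.

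\bibitem{Ka} J. Kamnitzer, \emph{The Beilinson--Drinfeld Grassmannian and symplectic knot homology}, arXiv:0811.1730.

\bibitem{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.

\bibitem{Kh2} M. Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002), 665--741.

\bibitem{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem{Man} C. Manolescu, \emph{Nilpotent slices, Hilbert schemes, and the Jones polynomial}, Duke Math. J. 132 (2006), 311--369.

\bibitem{R} R. Rezazadegan, \emph{Seidel--Smith cohomology for tangles}, arXiv:0808.3381.

\bibitem{Se} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{SS} P. Seidel and I. Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. 134 (2006), 453--514.

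\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.

\bibitem{WW1} K. Wehrheim and C. Woodward, \emph{Quilted Floer cohomology}, Geom. Topol. 14 (2010), 833--902; correction, Geom. Topol. 16 (2012), 127--154.

\bibitem{WW2} K. Wehrheim and C. Woodward, \emph{Floer cohomology and geometric composition of Lagrangian correspondences}, Adv. Math. 230 (2012), 177--228.

\bibitem{WW3} K. Wehrheim and C. Woodward, \emph{Orientations for pseudoholomorphic quilts}, arXiv:1503.07803.

\bibitem{Ye} D. Yetter, \emph{Markov algebras}, in Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 705--730.

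\end{thebibliography}

\end{document}
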